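\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\slmf}{\mathfrak{sl}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local triviality for amphicheiral knots]{Local triviality of the colored $\mathfrak{sl}(N)$-homology of strongly negative amphicheiral knots}
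\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $N$ and every color, the equivariant $\mathfrak{sl}(N)$-complex of a strongly negative amphicheiral knot is the direct sum of the complex of the unknot and a generically acyclic complex. We prove the same for the Khovanov complex over the integers. So no sliceness obstruction that depends only on the local equivalence class of these complexes can detect such a knot, although its slice genus can be arbitrarily large. This covers all hyperbolic negative amphicheiral knots. The $\mathfrak{sl}(N)$ statement follows from a new genus bound, which holds for cobordisms of signed chord diagrams that need not exist in the $4$-ball.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

\subsection{Background}
Wu \cite{Wu1,Wu2} extended the $\slmf(N)$-homology of Khovanov and Rozansky \cite{KR1} to links colored by exterior powers. He also deformed it to a filtered homology $H_P$, for each polynomial
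\begin{equation}\label{def-P}
P(X)=X^{N+1}+\sum_{k=1}^N(-1)^k\frac{N+1}{N+1-k}\,b_kX^{N+1-k},\qquad b_k\in\C .
\end{equation}
One calls $P$ generic if $P'$ has no repeated root. Building on work of Lee \cite{Lee} and Gornik \cite{Gornik}, he showed in \cite{Wu3} that, for generic $P$ and a knot $K$ colored by $m$, the space $H_P(K)$ has dimension $\binom Nm$. Its filtration has levels
\[
j_i(K)=\min\{j\mid \dim\fil^jH_P(K)\ge i\},\qquad 1\le i\le\tbinom Nm .
\]
The average of the first and last level is the colored Rasmussen invariant $s_P^{(m)}(K)$, which generalizes that of \cite{Ras}. Wu deduced from a duality theorem that this average vanishes on amphicheiral knots \cite[Corollary 1.16]{Wu3}.

There is much more concordance information in the theory than this average. Each level $j_i$ bounds the slice genus. Already for $m=1$, Lewark and Lobb \cite{LL1} found that the levels give sliceness obstructions that are not equivalent to concordance homomorphisms. They later extracted a finer invariant from the equivariant complex \cite{LL2}. All of these depend only on the \emph{local equivalence class} of that complex. Two complexes are locally equivalent if there are grading preserving module maps in both directions that become isomorphisms on generically deformed homology.

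An invariant that is not a real-valued homomorphism has a chance of detecting torsion in the concordance group. The known torsion comes from negative amphicheiral knots, and Gordon asked whether all $2$-torsion does \cite[Problem 1.94]{Kirby}. For such a knot, duality implies that the local equivalence class is its own inverse. It does not imply that the class is trivial (see Remark \ref{rem-monad}). Our main result is that the class is trivial whenever the symmetry is an involution.

\subsection{Amphicheiral knots}
We fix $N\ge2$ and $1\le m\le N-1$, color all links by $m$, and put $\kappa=m(N-m)$. Write $\cC(K)$ for the equivariant complex of a knot $K$. It is a complex of graded modules over the equivariant homology ring $S$ of the unknot $\bigcirc$. (See Section \ref{sec-notations}.)

\begin{definition}
A knot $K$ is \emph{strongly negative amphicheiral} if some smooth orientation reversing involution of $S^3$ maps $K$ to itself and reverses the orientation of $K$.
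\end{definition}

Every hyperbolic negative amphicheiral knot has this property \cite{Ka1}. These knots are slice in a rational homology ball \cite{Ka2}, but Miller \cite{Miller} showed that their slice genus in $B^4$ is unbounded.

\begin{theorem}\label{thm-main}
Let $K$ be strongly negative amphicheiral. For all $N$ and $m$, there is a homotopy equivalence of complexes of graded $S$-modules
\[
\cC(K)\simeq\cC(\bigcirc)\oplus\cT ,
\]
with no shift of either grading, where $\cT$ becomes acyclic when specialized at any generic $P$. In particular, $\cC(K)$ is locally equivalent to $\cC(\bigcirc)$.
\end{theorem}

\begin{corollary}\label{cor-filtered}
Let $K$ be strongly negative amphicheiral and $P$ of the form \eqref{def-P}. Then $H_P(\bigcirc)$ is a direct summand of $H_P(K)$ as a filtered module. If $P$ is generic, the two are isomorphic, and $\sum_iq^{j_i(K)}=\qb{N}{m}$.
\end{corollary}

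\begin{proof}
Specialize the decomposition in Theorem \ref{thm-main} at $P$.
\end{proof}

\begin{remark}\label{rem-monad}
Theorem \ref{thm-main} is not a formal consequence of self-duality. Take $m=1$ and $N\ge3$, and let $f$ be the universal potential of Section \ref{sec-notations}. Then $S$ is a polynomial ring in which $a=f''(X)$ and $b=f'''(X)$ are part of a system of coordinates. With suitable shifts, the complex
\[
S\xrightarrow{(a^2,\;ab,\;b^2)^T}S^{\oplus3}\xrightarrow{(b^2,\;-2ab,\;a^2)}S
\]
is isomorphic to its dual. At a generic $P$ it has the same unfiltered homology as the unknot, since $a$ is then invertible. But it has no summand $S$ in the middle degree, because no cycle there has a unit coordinate.
\end{remark}

\subsection{The Khovanov complex over the integers}
For $N=2$ and complex coefficients, the local equivalence class is just Rasmussen's invariant. Over $\zed$ it is much richer. The resulting local equivalence groups were introduced by Dunfield, Lipshitz and Sch\"utz \cite{DLS} and by Lewark, and Lipshitz \cite{Lip} has shown that Lewark's group contains $(\zed/2)^\infty$. The next theorem shows that strongly negative amphicheiral knots represent none of this torsion.

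Let $A=\zed[h,t][X]/(X^2-hX-t)$, and let $\CKh(K)$ be the associated Khovanov complex \cite{Kh}. A base point makes it a complex of graded $A$-modules.

\begin{theorem}\label{thm-integral}
If $K$ is strongly negative amphicheiral, then $\CKh(\bigcirc)$ is a direct summand of $\CKh(K)$ up to homotopy, with no shift of either grading. The complement becomes acyclic after setting $t=0$ and inverting $h$.
\end{theorem}

\subsection{Chord cobordisms}
Since $K$ need not be slice, the splitting in Theorem \ref{thm-main} cannot in general be induced by a concordance. It is induced by a disk that exists only combinatorially.

\begin{definition}\label{def-chord}
A \emph{signed chord diagram} is a closed oriented $1$-manifold with finitely many disjoint pairs of points, called chords, each carrying a sign. A link diagram $D$ has a signed chord diagram $G(D)$, whose chords are the crossings with their signs. It does not record which branch of a crossing is the upper one.

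A \emph{saddle} on a signed chord diagram removes two disjoint short arcs containing no chord ends, and reconnects the four loose ends in the other way that respects the orientation.

Let $K_0$ and $K_1$ be knots. A \emph{chord cobordism of genus $g$} from $K_0$ to $K_1$ consists of
\begin{itemize}
\item a diagram $D$ of the split union of $K_0$ and an unlink with $l\ge0$ components,
\item a diagram $D_1$ of $K_1$, and
\item $l+2g$ saddles that change $G(D)$ into $G(D_1)$.
\end{itemize}
\end{definition}

The two arcs of a saddle are not required to be near each other in the plane. If $K_1$ bounds a ribbon surface of genus $g$, then there is a chord cobordism of genus $g$ from $\bigcirc$ to $K_1$. By Theorem \ref{thm-symmetric} below and Miller's examples, the converse fails by an arbitrarily large margin. Nevertheless, the colored $\slmf(N)$-homology treats chord cobordisms like honest ones.

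\begin{theorem}\label{thm-chord}
Suppose there is a chord cobordism of genus $g$ from $K_0$ to $K_1$. Then there are $S$-linear chain maps
\[
F:\cC(K_0)\to\cC(K_1),\qquad F':\cC(K_1)\to\cC(K_0)
\]
of homological degree $0$ and quantum degree $2g\kappa$, which induce isomorphisms on $H_P$ for every generic $P$. Consequently,
\[
|j_i(K_1)-j_i(K_0)|\le2g\kappa\qquad\text{for all } i .
\]
\end{theorem}

Let $Q$ be a knot in the solid torus, and write $Q(K)$ for the untwisted satellite of $K$ with pattern $Q$. Say that $Q$ is \emph{palindromic of width $w$} if it is the closure of a $(w,w)$-tangle whose $w$ orientations at the bottom read the same from left to right as from right to left.

\begin{theorem}\label{thm-symmetric}
Let $K$ be strongly negative amphicheiral and $Q$ palindromic of width $w$. Then there is a chord cobordism of genus $\lfloor w/2\rfloor$ from $Q(\bigcirc)$ to $Q(K)$. In particular, there is one of genus $0$ from $\bigcirc$ to $K$.
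\end{theorem}

\begin{corollary}\label{cor-satellite}
Let $K$ be strongly negative amphicheiral and $P$ generic.
\begin{enumerate}
\item For every knot $J$, the complexes $\cC(J\#K)$ and $\cC(J)$ are locally equivalent, and $H_P(J\#K)\cong H_P(J)$ as filtered modules.
\item If $Q$ is any pattern that meets a meridian disk transversely in $w$ points, then $|j_i(Q(K))-j_i(Q(\bigcirc))|\le(w+2)\kappa$ for all $i$. This bound is independent of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the case $w=1$ of Theorems \ref{thm-chord} and \ref{thm-symmetric}. For Part (2), note that the $w$ intersection points can be permuted by an isotopy. So $Q$ is palindromic of width $w$ unless the numbers of positive and negative points are both odd. In that case a finger move makes both numbers even, and $Q$ is palindromic of width $w+2$.
\end{proof}

\begin{remark}
Several ingredients have appeared before. Khovanov and Rozansky \cite{KR2} used matrix factorizations of non-planar graphs. Forgetting the upper branch of a crossing while keeping its sign is the virtualization move of virtual knot theory \cite{FKM}, and Manturov's extension of Khovanov homology \cite{Man} is insensitive to it. Maps induced by virtual cobordisms were used in \cite{DKK}. Composing a ribbon concordance with its reverse is an idea of Zemke \cite{Zemke}, applied to Khovanov and Khovanov--Rozansky homology in \cite{LZ,Kang}. Our construction was also suggested by the twisted sectors in the Hochschild homology of matrix factorizations \cite{PV}, which we do not use.

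Virtual cobordisms in the usual sense cannot prove Theorem \ref{thm-main}, because a classical knot that is virtually slice is slice \cite{BoN}. The new point is that strongly negative amphicheiral knots become ribbon once the upper branches are forgotten.
\end{remark}

\subsection{Remaining questions}
Our results fall short of showing that these homologies are blind to all rationally slice knots. Corollary \ref{cor-satellite} treats general satellites only up to a bounded error, and the proofs use that the symmetry has order two.

\begin{question}
Does Theorem \ref{thm-main} hold for every negative amphicheiral knot? Does it hold for $Q(K)$ whenever $K$ is strongly negative amphicheiral and $Q(\bigcirc)$ is slice?
\end{question}

By Theorem \ref{thm-main}, a counterexample to the first statement would be a negative amphicheiral knot that is not concordant to any strongly negative amphicheiral one.

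\subsection{Organization of the paper}
Section \ref{sec-notations} collects what we need from \cite{Wu1,Wu2,Wu3}. Section \ref{sec-chord} shows that the complex of a diagram depends only on its signed chord diagram. Theorem \ref{thm-chord} is proved in Section \ref{sec-cobordism}, and Theorems \ref{thm-symmetric} and \ref{thm-main} in Section \ref{sec-symmetric}. Section \ref{sec-integral} proves Theorem \ref{thm-integral} by an explicit formula, without matrix factorizations.

\section{Notations and Conventions}\label{sec-notations}

Link diagrams are oriented and drawn on $S^2$. We do not keep track of the $\zed_2$-grading of matrix factorizations.

\subsection{The equivariant complex}\label{subsec-complex}
Let $R=\C[B_1,\dots,B_N]$ with $\deg B_k=2k$. Let $f(X)\in R[X]$ be the polynomial \eqref{def-P} with $B_k$ in place of $b_k$. A marking of a diagram places at least one point on each edge and assigns to each point an alphabet of $m$ variables.

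To a marked link or tangle diagram $D$, Wu \cite{Wu2} associates a bounded complex $C_f(D)$ over the homotopy category of graded matrix factorizations. The marked points cut $D$ into crossings and arcs. The complex $C_f(D)$ is the tensor product of the complexes of these pieces, taken over the rings of symmetric polynomials in the shared alphabets. Adding a marked point changes $C_f(D)$ by an equivalence that is linear over the other alphabets.

The terms of $C_f(D)$ are the matrix factorizations $C_f(\Gamma)$ of marked MOY graphs $\Gamma$. By its definition, $C_f(\Gamma)$ depends only on the oriented, colored and marked graph $\Gamma$, and not on an embedding in the plane.

For a link diagram $D$, taking the homology of each matrix factorization gives a complex $\cC(D)$ of finitely generated graded free $R$-modules. Setting $B_k=b_k$ gives the filtered complex whose homology is $H_P(D)$ \cite[Section 9]{Wu2}. We have $\cC(\bigcirc)=S\{q^{-\kappa}\}$, where
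\[
S=(R\otimes_\C\Sym(\X))\big/\big(\partial f(\X)/\partial X_1,\dots,\partial f(\X)/\partial X_m\big).
\]
Here $X_1,\dots,X_m$ are the elementary symmetric polynomials in $\X$, and $f(\X)=\sum_{x\in\X}f(x)$. The displayed sequence is regular, $S$ is free over $R$, and the degree zero part of $S$ is $\C$. A marked point, chosen as base point, makes $\cC(D)$ a complex of $S$-modules.

\subsection{Crossings}\label{subsec-crossings}
Draw a crossing with both branches pointing upward. Mark its lower ends by $\X_1,\X_2$ and its upper ends by $\Y_1,\Y_2$, from left to right. So the branches run from $\X_1$ to $\Y_2$ and from $\X_2$ to $\Y_1$.

For $0\le k\le\min(m,N-m)$, let $\Gamma_k$ be the ladder with these four ends and two rungs colored by $k$. The lower rung points left and the upper rung points right. Let $\Gamma'_k$ be the ladder in which the lower rung points right and the upper rung points left. We use three facts from \cite[Section 11]{Wu1} and \cite[Sections 3 and 6]{Wu2}.
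\begin{enumerate}
\item[(C1)] The complex $C^{\pm}(\X_1,\X_2;\Y_1,\Y_2)$ of a crossing of sign $\pm$ has one term $C_f(\Gamma_k)$ for each $k$, in consecutive homological degrees. The order of the terms and their grading shifts depend only on the sign.
\item[(C2)] Up to homotopy, the morphisms of quantum degree $1$ from $C_f(\Gamma_k)$ to $C_f(\Gamma_{k\pm1})$ form a one-dimensional space. Each differential is a non-zero element of this space.
\item[(C3)] $C_f(\Gamma_k)\simeq C_f(\Gamma'_k)$, with no shift. This is the square switch decomposition in the case where all four ends have the same color.
\end{enumerate}

\subsection{Local changes}
A Reidemeister move induces a grading preserving homotopy equivalence. Creating or deleting a circle induces a morphism $\iota$ or $\epsilon$ of quantum degree $-\kappa$. A planar saddle move induces a morphism $\eta$ of quantum degree $\kappa$. See \cite[Section 4 and Theorem 8.1]{Wu2}.

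All these maps are local, so they are linear over the alphabets outside the changed region. Two based diagrams of the same based link are related by Reidemeister moves that avoid the base point. Hence the homotopy type of $\cC(K)$ as a complex of $S$-modules is an invariant of the knot $K$.

\subsection{The basis for generic deformations}\label{subsec-basis}
Let $P$ be generic. A \emph{state} of a link diagram $D$ assigns to each component a set of $m$ roots of $P'$. It is \emph{constant} if it assigns the same set to all components. The following is proved in \cite[Theorem 1.2, Lemmas 4.14, 5.10 and 5.12, Remark 6.10]{Wu3}.

\begin{theorem}[Wu]\label{thm-basis}
The space $H_P(D)$ has a basis $\{v_\psi\}$ indexed by the states of $D$, with the following properties.
\begin{enumerate}
\item A symmetric polynomial in the alphabet of a marked point acts on $v_\psi$ by its value at the set that $\psi$ assigns to the component of that point.
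\item A Reidemeister move sends $v_\psi$ to a non-zero multiple of the vector of the corresponding state.
\item The map $\iota$ sends $v_\psi$ to a combination of the vectors of all extensions of $\psi$ to the new circle, with all coefficients non-zero. The map $\epsilon$ sends $v_\psi$ to a non-zero multiple of the vector of the restriction of $\psi$.
\item The map $\eta$ kills $v_\psi$ if $\psi$ assigns different sets to the two arcs of the saddle. Otherwise it sends $v_\psi$ to a non-zero multiple of the vector of the induced state.
\end{enumerate}
\end{theorem}

\section{The Complex of a Signed Chord Diagram}\label{sec-chord}

\subsection{Exchanging the branches of a crossing}

\begin{lemma}\label{lemma-flip}
For either sign, there is a grading preserving isomorphism
\[
C^{\pm}(\X_1,\X_2;\Y_1,\Y_2)\cong C^{\pm}(\X_2,\X_1;\Y_2,\Y_1)
\]
of complexes over the homotopy category of matrix factorizations. It is linear over the symmetric polynomials in each of the four alphabets.
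\end{lemma}

\begin{proof}
Exchanging $\X_1$ with $\X_2$ and $\Y_1$ with $\Y_2$ turns $\Gamma_k$ into $\Gamma'_k$, as an abstract marked graph. So the terms of the right hand side are the $C_f(\Gamma'_k)$. By (C1), they have the same positions and shifts as the $C_f(\Gamma_k)$ on the left.

Identify corresponding terms using (C3). By (C2), corresponding differentials then differ by non-zero scalars, up to homotopy. Each complex has one term in each degree, so we can remove these scalars by rescaling the identifications one after another.
\end{proof}

\subsection{Gluing}
Let $G$ be a signed chord diagram with a marked point on each edge. At each chord, declare one of the two ends to be the branch from $\X_1$ to $\Y_2$, and the other to be the branch from $\X_2$ to $\Y_1$. Here $\X_1,\X_2,\Y_1,\Y_2$ are the alphabets at the adjacent marked points. Assign to the chord the complex $C^\pm(\X_1,\X_2;\Y_1,\Y_2)$ given by its sign. Assign to each arc between consecutive marked points its usual matrix factorization. Let $C_f(G)$ be the tensor product of all these pieces.

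\begin{proposition}\label{prop-chord}
Up to a grading preserving isomorphism linear over all the alphabets, $C_f(G)$ does not depend on the choices made at the chords. For a marked link diagram $D$, we have $C_f(D)\cong C_f(G(D))$.
\end{proposition}

\begin{proof}
Changing the choice at one chord changes one tensor factor as in Lemma \ref{lemma-flip}. For $G(D)$, take the first end of each chord to be the branch running from the lower left to the upper right. This choice reproduces the definition of $C_f(D)$.
\end{proof}

\section{Morphisms Induced by Chord Cobordisms}\label{sec-cobordism}

\subsection{Saddles}
Let $M_0$ be the matrix factorization of two arcs running from $\X_1$ to $\Y_1$ and from $\X_2$ to $\Y_2$. Let $M_1$ be that of two arcs running from $\X_1$ to $\Y_2$ and from $\X_2$ to $\Y_1$. These are the two sides of a planar saddle move, if the four ends are placed around a disk in the order $\X_1,\Y_1,\X_2,\Y_2$. So we have morphisms
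\[
\eta:M_0\to M_1,\qquad\eta':M_1\to M_0
\]
of quantum degree $\kappa$. They are morphisms of matrix factorizations over the four alphabets. We may therefore tensor them with the rest of a diagram, wherever the two arcs happen to lie.

\begin{lemma}\label{lemma-delta}
The composition $\eta'\eta$ is homotopic to multiplication by an element $\delta(\X_1,\X_2)$ of $S\otimes_RS$. If $P$ is generic and $\Omega_1,\Omega_2$ are sets of $m$ roots of $P'$, then the value $\delta(\Omega_1,\Omega_2)$ at $P$ is non-zero if and only if $\Omega_1=\Omega_2$.
\end{lemma}

\begin{proof}
The factorization $M_0$ is a Koszul factorization built on the differences of the elementary symmetric polynomials in $\X_i$ and $\Y_i$, for $i=1,2$. So its endomorphism complex is quasi-isomorphic to the Koszul complex on the partial derivatives of $f(\X_1)$ and $f(\X_2)$. These form a regular sequence. Hence the endomorphisms of $M_0$ up to homotopy form the ring $S\otimes_RS$, acting by multiplication. This gives $\delta$.

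To evaluate $\delta$, close up the planar saddle so that $M_0$ becomes two circles and $M_1$ becomes one. By Theorem \ref{thm-basis}(1), $\eta'\eta$ multiplies the vector of the state $(\Omega_1,\Omega_2)$ by $\delta(\Omega_1,\Omega_2)$. By Theorem \ref{thm-basis}(4), the result is non-zero exactly when $\Omega_1=\Omega_2$.
\end{proof}

\subsection{The genus bound}

\begin{proof}[Proof of Theorem \ref{thm-chord}]
Let $D$, $D_1$ and $l$ be as in Definition \ref{def-chord}, and put $n=l+2g$. After sliding and shrinking them, we may assume that the $2n$ arcs of the saddles are pairwise disjoint arcs of $G(D)$. Mark their end points, and add a marked point on every edge. Choose a base point on the component $K_0$, away from these arcs. It is also a base point of $D_1$.

Up to the isomorphisms of Proposition \ref{prop-chord}, the complexes $C_f(D)$ and $C_f(D_1)$ are tensor products that differ in $n$ factors. Each of these factors is a copy of $M_0$ for $D$ and a copy of $M_1$ for $D_1$. Applying $\eta$, respectively $\eta'$, to these factors gives $S$-linear chain maps
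\[
\Phi:\cC(D)\to\cC(D_1),\qquad\Phi':\cC(D_1)\to\cC(D)
\]
of homological degree $0$ and quantum degree $n\kappa$. By Lemma \ref{lemma-delta}, $\Phi'\Phi$ is multiplication by
\[
\pm\prod_{r=1}^n\delta(\X_{1,r},\X_{2,r}),
\]
where $\X_{1,r}$ and $\X_{2,r}$ are alphabets on the two arcs of the $r$-th saddle.

Let $P$ be generic. Form the graph with a vertex for each component of $D$ and an edge for each saddle. It is connected, because $G(D_1)$ is a single circle. So Lemma \ref{lemma-delta} and Theorem \ref{thm-basis}(1) give, in $H_P(D)$,
\begin{equation}\label{eq-projector}
\Phi'\Phi(v_\psi)=\lambda_\psi v_\psi,\qquad\text{where }\lambda_\psi\ne0\text{ if and only if }\psi\text{ is constant}.
\end{equation}

Let $D_0$ be a based diagram of $K_0$. Choose Reidemeister moves, avoiding the base point, from the union of $D_0$ and $l$ disjoint circles to $D$. Let $\Psi$ be the induced homotopy equivalence and $\Psi'$ a homotopy inverse. Define
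\[
F=\Phi\circ\Psi\circ\iota^{\,l},\qquad F'=\epsilon^{\,l}\circ\Psi'\circ\Phi'.
\]
Both maps are $S$-linear, of homological degree $0$ and quantum degree $(n-l)\kappa=2g\kappa$.

Let $v_\Omega$ be a basis vector of $H_P(D_0)$. By Theorem \ref{thm-basis}(2) and (3), $\Psi\iota^l(v_\Omega)$ is a combination, with non-zero coefficients, of the $v_\psi$ for which $\psi(K_0)=\Omega$. Exactly one of these states is constant. By \eqref{eq-projector} and Theorem \ref{thm-basis}(2) and (3) again, $F'F(v_\Omega)$ is a non-zero multiple of $v_\Omega$. Thus $F'F$ is an automorphism of $H_P(K_0)$. Since $H_P(K_0)$ and $H_P(K_1)$ both have dimension $\binom Nm$, the maps $F$ and $F'$ are isomorphisms on $H_P$.

Finally, $F$ embeds $\fil^jH_P(K_0)$ in $\fil^{j+2g\kappa}H_P(K_1)$. This gives $j_i(K_1)\le j_i(K_0)+2g\kappa$. The map $F'$ gives the same inequality with $K_0$ and $K_1$ exchanged.
\end{proof}

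\section{Symmetric Diagrams}\label{sec-symmetric}

\subsection{Diagrams of amphicheiral knots}
Let $\tau$ be the rotation of $S^2$ by $\pi$, and call its two fixed points the poles. A diagram is \emph{symmetric} if $\tau$ maps it to itself with its orientation reversed and every crossing switched, and no crossing lies at a pole. The following is standard; compare \cite{BC}.

\begin{lemma}\label{lemma-diagram}
A strongly negative amphicheiral knot $K$ has a symmetric diagram. This diagram passes through both poles, and $\tau$ pairs its positive crossings with its negative ones.
\end{lemma}

\begin{proof}
A smooth involution of $S^3$ is conjugate to a linear one. An orientation reversing one therefore fixes a $2$-sphere or two points, and ours fixes exactly two points of $K$. If it fixes a sphere, then $K$ is the connected sum of a knot and its reversed mirror image, which has an evident symmetric diagram.

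Otherwise, delete from $S^3$ two points off $K$ that the involution exchanges. It becomes the map $(x,s)\mapsto(\tau x,-s)$ of $S^2\times\mathbb R$, and $K$ passes through its two fixed points. After an equivariant isotopy, $K$ is not vertical at these points and has no other point over the poles. Since $\tau$ acts freely away from the poles, an equivariant perturbation makes the projection to $S^2$ regular. The resulting diagram is symmetric.

Switching a crossing changes its sign, while rotating it or reversing both of its branches does not. So $\tau$ exchanges positive and negative crossings.
\end{proof}

\subsection{Cutting a symmetric chord diagram}

\begin{lemma}\label{lemma-cut}
Let $G$ be a signed chord diagram with $c$ chords, in which every circle contains a chord end. Let $\rho$ be an orientation reversing involution of the underlying $1$-manifold that takes each chord to a chord of the opposite sign. Suppose $\rho$ has $2e$ fixed points. Then $c-e$ saddles change $G$ into the signed chord diagram of a diagram of the $c$-component unlink.
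\end{lemma}

\begin{proof}
No chord is mapped to itself, since $\rho$ changes signs. In particular, no chord end is fixed, and no chord joins a point $p$ to $\rho p$.

The chord ends cut the $1$-manifold into $2c$ edges. An edge is invariant if and only if it contains a fixed point, and then it contains exactly one. So $2e$ edges are invariant, and the others form $c-e$ pairs exchanged by $\rho$.

An invariant edge runs from some chord end $p$ to $\rho p$. In an exchanged pair, one edge runs from $p$ to $p'$ and the other from $\rho p'$ to $\rho p$. A saddle on this pair replaces them by edges from $p$ to $\rho p$ and from $\rho p'$ to $p'$. After performing these $c-e$ saddles, every chord end $p$ is followed by $\rho p$. We are left with $c$ circles, each containing exactly one pair $\{p,\rho p\}$.

Consider a chord with ends $p$ and $p'$. It joins the circle of $p$ to the circle of $p'$, and these circles are distinct. Its image under $\rho$ joins the same two circles and has the opposite sign. No other chord meets them. Two circles joined by one positive and one negative chord form the signed chord diagram of the two-crossing diagram of the two-component unlink. So the result is the signed chord diagram of a split union of $c/2$ such diagrams.
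\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-symmetric}]
Take a symmetric diagram of $K$. By adding a symmetric pair of kinks, we may assume that it has crossings. Its writhe is zero by Lemma \ref{lemma-diagram}. Let $D^w$ consist of $w$ evenly spaced blackboard parallels of it, oriented like the ends of the $(w,w)$-tangle that defines $Q$. Inserting this tangle into $D^w$ gives a diagram $D_1$ of $Q(K)$.

For each of the $w$ positions, perform a saddle on the two arcs just below and just above the inserted tangle. These $w$ saddles change $G(D_1)$ into the disjoint union of $G(D^w)$ and the signed chord diagram of a diagram of $Q(\bigcirc)$.

The rotation $\tau$ preserves the orientation of $S^2$ and reverses that of $K$. So it takes the $i$-th parallel to the $(w+1-i)$-th. Because $Q$ is palindromic, it reverses the orientation of $D^w$, and $D^w$ is symmetric. The induced involution of $G(D^w)$ satisfies the hypotheses of Lemma \ref{lemma-cut}. It has two fixed points if $w$ is odd and none if $w$ is even, so $e=w-2\lfloor w/2\rfloor$.

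Let $c$ be the number of crossings of $D^w$. In total,
\[
w+c-e=c+2\lfloor w/2\rfloor
\]
saddles change $G(D_1)$ into the signed chord diagram of a diagram of the split union of $Q(\bigcirc)$ and a $c$-component unlink. Read backwards, this is a chord cobordism of genus $\lfloor w/2\rfloor$ from $Q(\bigcirc)$ to $Q(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorems \ref{thm-symmetric} and \ref{thm-chord}, there are grading preserving $S$-linear chain maps $F:\cC(\bigcirc)\to\cC(K)$ and $F':\cC(K)\to\cC(\bigcirc)$ that are isomorphisms on $H_P$ for generic $P$. Use the crossingless diagram of the unknot. Then $F'F$ is an $S$-linear endomorphism of $S\{q^{-\kappa}\}$ of degree zero, so it is a scalar. This scalar is non-zero, as one sees by specializing at a generic $P$.

Hence $\cC(K)=F(\cC(\bigcirc))\oplus\cT$ with $\cT=\ker F'$. At a generic $P$, the first summand accounts for all of the homology. So $\cT$ becomes acyclic there.
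\end{proof}

\section{The Khovanov Complex over the Integers}\label{sec-integral}

\subsection{The cube of a symmetric diagram}
The Frobenius algebra $A$ of Theorem \ref{thm-integral} has multiplication $\mu$, counit $\varepsilon$ with $\varepsilon(1)=0$ and $\varepsilon(X)=1$, and comultiplication given by
\[
\Delta(1)=X\otimes1+1\otimes X-h\,(1\otimes1).
\]
Note that $\varepsilon\mu\Delta(1)=2$.

Let $D$ be a symmetric diagram of $K$, based at a pole, with positive crossings $c_1,\dots,c_k$. For $u,v\in\{0,1\}^k$, let $D_{u,v}$ be the following smoothing of $D$. At $c_i$ take the $u_i$-smoothing. At $\tau c_i$ take the image under $\tau$ of the $v_i$-smoothing of $c_i$, which is the $(1-v_i)$-smoothing of $\tau c_i$.

Then $D_{u,v}$ lies in homological degree $|u|-|v|$, where $|u|=\sum_iu_i$. Its quantum shift is zero when $|u|=|v|$. Let $\sigma_i$ be the saddle map that raises $u_i$, and $\sigma'_i$ the saddle map that lowers $v_i$. On the summand of $D_{u,v}$ we take the differential to be
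\[
\partial=\sum_{i:\,u_i=0}(-1)^{u_1+\dots+u_{i-1}}\sigma_i+\sum_{i:\,v_i=1}(-1)^{|u|+v_{i+1}+\dots+v_k}\sigma'_i .
\]
With these signs all faces of the cube anticommute, so this complex is $\CKh(D)$.

The smoothing $D_{u,u}$ is invariant under $\tau$. The circle through a pole is invariant and is reflected by $\tau$, so it passes through both poles. Any other invariant circle would be rotated freely and would separate the poles, which is impossible. So the remaining circles are exchanged in pairs. Let $p(u)$ be the number of pairs.

Define $Z_u$, from $A$ to the summand of $D_{u,u}$, to be the identity onto the invariant circle, tensored with $\Delta(1)$ on each pair. Define $Z_u^*$ in the opposite direction in the same way, with $\varepsilon\mu$ on each pair. Both maps are $A$-linear and preserve the quantum grading.

\begin{lemma}\label{lemma-natural}
Suppose $u'$ is obtained from $u$ by changing $u_i=0$ to $1$. Then
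\[
\sigma_iZ_u=\sigma'_iZ_{u'}\qquad\text{and}\qquad Z^*_{u'}\sigma_i=Z_u^*\sigma'_i .
\]
\end{lemma}

\begin{proof}
Both sides of the first identity are maps from $A$ to the summand of $D_{u',u}$, induced by cobordisms without closed components. Such a map is determined by the partition of the boundary circles into components and by the Euler characteristic of each component. These data do not depend on the homeomorphisms used to glue the pieces of the cobordism. So we may compute them from any gluing, orientable or not.

Let $\Sigma_u$ be the mapping cylinder of the quotient map $D_{u,u}\to D_{u,u}/\tau$. It consists of a segment joining each point to its image under $\tau$. It is a disk together with $p(u)$ annuli. After removing a small disk near the base point, it is a cobordism inducing $Z_u$.

The surfaces $\Sigma_u$ and $\Sigma_{u'}$ agree except over the neighborhoods of $c_i$ and $\tau c_i$. There, $\Sigma_u$ is the product of the $0$-smoothing of $c_i$ with an interval, and $\Sigma_{u'}$ is the product of the $1$-smoothing with an interval. Attach the band of $\sigma_i$ to the first product, at the end lying at $c_i$. Attach the band of $\sigma'_i$ to the second, at the end lying at $\tau c_i$.

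In both cases the result is the standard saddle, a single disk. It has the $1$-smoothing at the end lying at $c_i$, the $0$-smoothing at the other end, and the same four vertical sides. So the two surfaces are homeomorphic relative to their boundaries, which proves the first identity. The second is the same statement with the cobordisms turned upside down.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{thm-integral}]
Define
\[
F=\sum_uZ_u,\qquad F'=\sum_u(-1)^{|u|}Z_u^*,
\]
where $F'$ is zero on the summands $D_{u,v}$ with $u\ne v$.

Let $u$, $u'$ and $i$ be as in Lemma \ref{lemma-natural}, and put $a=u_1+\dots+u_{i-1}$. Then $|u|+u_{i+1}+\dots+u_k\equiv a\pmod 2$. The component of $\partial F$ in the summand of $D_{u',u}$ is
\[
(-1)^a(\sigma_iZ_u-\sigma'_iZ_{u'}),
\]
and the restriction of $F'\partial$ to the summand of $D_{u,u'}$ is
\[
(-1)^{a+|u|}(Z_u^*\sigma'_i-Z^*_{u'}\sigma_i).
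\]
Both vanish by Lemma \ref{lemma-natural}, and there are no other components. So $F$ and $F'$ are grading preserving $A$-linear chain maps. Their composition $F'F$ is multiplication by the integer
\[
\lambda=\sum_u(-1)^{|u|}2^{p(u)} .
\]
It remains to show that $\lambda=\pm1$.

Set $t=0$ and invert $h$. Then $A$ has the basis of idempotents $e=X/h$ and $e'=1-e$, and
\[
\Delta(1)=h(e\otimes e-e'\otimes e'),\qquad\varepsilon(e)=-\varepsilon(e')=h^{-1}.
\]
The complex has a basis consisting of the labelings of the circles of all smoothings by $e$ and $e'$. By Lee's theorem, in the form given in \cite{BM,MTV}, it is the direct sum of the span of two canonical labelings and a contractible subcomplex spanned by all other labelings.

The canonical labelings lie on the oriented smoothing, which is $D_{0,0}$. To describe them, choose one of the two checkerboard colorings of the complement of $D_{0,0}$. Label a circle by $e$ if the region on its left is black, and by $e'$ otherwise. Let $\mathfrak s$ be the canonical labeling that gives $e$ to the invariant circle.

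The rotation $\tau$ exchanges the two sides of the invariant circle, so it exchanges black and white. It also reverses the orientations of the circles, so it exchanges left and right. Therefore $\mathfrak s$ gives the same label to any two circles exchanged by $\tau$. It follows that the coefficient of $\mathfrak s$ in $F(e)$ is $\pm h^{p(0)}$, and that $F'(\mathfrak s)=\pm h^{-p(0)}e$.

The other canonical labeling does not occur in $F(e)$, since it gives $e'$ to the invariant circle. So the cycle $F(e)$ is homologous to $\pm h^{p(0)}\mathfrak s$, and $F'F(e)=\pm e$. Thus $\lambda=\pm1$, and $F$ is split injective over $\zed[h,t]$.

For $t=0$ and $h$ inverted, the homology of $\CKh(D)$ is free of rank two, as is that of the summand $F(A)$. So the complement is acyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} D. Bar-Natan, S. Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. 6 (2006).

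\bibitem{BoN} H. Boden, M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{BC} K. Boyle, W. Chen, \emph{Negative amphichiral knots and the half-Conway polynomial}, Rev. Mat. Iberoam. 40 (2024).

\bibitem{DLS} N. Dunfield, R. Lipshitz, D. Sch\"utz, \emph{Local equivalence and refinements of Rasmussen's $s$-invariant}, arXiv:2312.09114.

\bibitem{DKK} H. Dye, A. Kaestner, L. Kauffman, \emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots}, J. Knot Theory Ramifications 26 (2017).

\bibitem{FKM} R. Fenn, L. Kauffman, V. Manturov, \emph{Virtual knot theory---unsolved problems}, Fund. Math. 188 (2005).

\bibitem{Gornik} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{Kang} S. Kang, \emph{Link homology theories and ribbon concordances}, Quantum Topol. 13 (2022).

\bibitem{Ka1} A. Kawauchi, \emph{The invertibility problem on amphicheiral excellent knots}, Proc. Japan Acad. Ser. A 55 (1979).

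\bibitem{Ka2} A. Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. 25 (2009).

\bibitem{Kh} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. 190 (2006).

\bibitem{KR1} M. Khovanov, L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem{KR2} M. Khovanov, L. Rozansky, \emph{Virtual crossings, convolutions and a categorification of the $SO(2N)$ Kauffman polynomial}, J. G\"okova Geom. Topol. 1 (2007).

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem{LZ} A. S. Levine, I. Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem{LL1} L. Lewark, A. Lobb, \emph{New quantum obstructions to sliceness}, Proc. Lond. Math. Soc. 112 (2016).

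\bibitem{LL2} L. Lewark, A. Lobb, \emph{Upsilon-like concordance invariants from $\mathfrak{sl}_n$ knot cohomology}, Geom. Topol. 23 (2019).

\bibitem{Lip} R. Lipshitz, \emph{On Khovanov local equivalence groups}, arXiv:2610.37595.

\bibitem{MTV} M. Mackaay, P. Turner, P. Vaz, \emph{A remark on Rasmussen's invariant of knots}, J. Knot Theory Ramifications 16 (2007).

\bibitem{Man} V. Manturov, \emph{Khovanov homology for virtual knots with arbitrary coefficients}, Izv. Math. 71 (2007).

\bibitem{Miller} A. N. Miller, \emph{Amphichiral knots with large $4$-genus}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem{PV} A. Polishchuk, A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012).

\bibitem{Ras} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).

\bibitem{Wu1} H. Wu, \emph{A colored $\mathfrak{sl}(N)$-homology for links in $S^3$}, arXiv:0907.0695.

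\bibitem{Wu2} H. Wu, \emph{Equivariant colored $\mathfrak{sl}(N)$-homology for links}, arXiv:1002.2662.

\bibitem{Wu3} H. Wu, \emph{Generic deformations of the colored $\mathfrak{sl}(N)$-homology for links}, arXiv:1011.2254.

\bibitem{Zemke} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. 190 (2019).

\end{thebibliography}

\end{document}
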